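\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Main Result}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inc}{\mathrel{\mathtt{I}}}

\begin{document}

\title{\bf Every generalized polygon with valuation is the polygon at infinity of an $\R$-building}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Struyve and Van Maldeghem proved that a generalized $n$-gon with valuation is the polygon at infinity of a two-dimensional $\R$-building when $n=3$ or $4$, and when $n=6$ and the valuation is discrete. We give a short, self-contained proof, in which the points of the building are real functions on the polygon and the charts are given by one formula. The proof has no case distinction on $n$ and does not use discreteness, so it also establishes their conjecture that the theorem holds for all $n\geq 3$. We reprove their result on weight sequences and extend their result on residues to all $n$.
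\end{abstract}

\section{Introduction}

In his classification of affine buildings, Tits \cite{tits} works with apartment systems, now also called $\R$-buildings, and studies them through their spherical buildings at infinity. In dimension two the building at infinity is a generalized $n$-gon. It need not be classical, and every $n\geq 3$ occurs \cite{BK}. One would like to know which structure on the polygon encodes the $\R$-building.

For simplicial buildings, Van Maldeghem \cite{VM} proposed an answer: a \emph{valuation}, which measures how close two collinear points or two concurrent lines are. Struyve and Van Maldeghem \cite{SV1} adapted the notion to real values and showed that each point of a two-dimensional $\R$-building induces a valuation at infinity. In \cite{SV2} they proved the converse for $n=3,4$, and for $n=6$ with a discrete valuation, and they conjectured it in general. We know of no later proof of their theorem or of the remaining cases.

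The proof in \cite{SV2} first shows, separately for each $n\leq 6$, that the residue of a valuation is a weak generalized $n$-gon. It then moves the valuation towards an element of the polygon, following all residual distances during the motion. This takes a new case analysis for each $n$. A further induction shortens sequences of such motions, and the retraction axiom is obtained by adapting a proof of Parreau \cite{parreau}.

We keep two ideas of \cite{SV2}: a point of the building determines a valuation, and an apartment consists of the points at which a given ordinary $n$-gon is non-folded. But we write down all these valuations at once. If $u$ is the given valuation and $f$ is a real function on the polygon, put
$$u_f(a,b)=u(a,b)+f(a)+f(b)-2\cos(\pi/n)f(x)\qquad (a\inc x\inc b).$$
The building is the set of all $f$ for which $u_f$ is again a valuation. One inequality (Lemma~\ref{key}) shows that its apartments are planes, and maximizing over the flags of an ordinary $n$-gon produces an apartment through two given points. All axioms are then checked directly, using only elementary facts about generalized polygons. Residues play no part in the construction, and their structure comes out as a consequence.

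Several ingredients have models elsewhere. One should think of $f(x)$ as a Busemann function and of the function $\tau$ below as a Gromov product; for these in a given Euclidean building, see Beyrer \cite{Bey}. The one-dimensional analogue of our point set is Biswas's space of M\"obius equivalent antipodal metrics \cite{Bis}, studied for trees by Beyrer and Schroeder \cite{BS}. In type $\widetilde{\mathsf{A}}$, points were described as functions obeying a maximum formula by Dress and Terhalle \cite{DT}; see also Hirai \cite{Hir}. Lemma~\ref{key} is a tropical counterpart of the three-term identity for generalized minors of Fomin and Zelevinsky \cite{FZ}. Lemma~\ref{two} parallels the extremal argument that splits two $p$-adic norms simultaneously \cite{GI}, and our retractions are built in the usual way \cite{BT,parreau}. No result of these papers is used in the proofs.

\section{Preliminaries and Main Results}

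Throughout, $n\geq 3$, $\theta=\pi/n$, $\kappa=2\cos\theta$ and $\sigma_j=\sin (j\theta)/\sin\theta$.

\subsection{$\R$-buildings}

Let $\A=\mathbb{C}$ be the Euclidean plane, with real inner product $\<\cdot,\cdot\>$, and put $e_j=\exp(\mathrm{i}j\theta)$ for $j\in\mathbb{Z}/2n\mathbb{Z}$. The reflections in the lines $\R e_j$ generate a dihedral group $\overline{W}$, whose elements act by $e_j\mapsto e_{2k\pm j}$. Together with the translations it generates a group $W$. A \emph{sector} is a translate of a cone $\R_{\geq0}e_j+\R_{\geq0}e_{j+1}$, and a \emph{sector-panel} is a translate of a ray $\R_{\geq0}e_j$. The apex is called the \emph{source}.

Let $\Lambda$ be a set and $\cF$ a family of injections $\A\to\Lambda$, called \emph{charts}. Their images are the \emph{apartments}, and sectors and sector-panels are carried to $\Lambda$ by the charts. We call $(\Lambda,\cF)$ a two-dimensional \emph{$\R$-building} if it satisfies the following axioms.
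\begin{itemize}
\item[(A1)] $\chi\circ w\in\cF$ for all $\chi\in\cF$ and $w\in W$.
\item[(A2)] For $\chi,\chi'\in\cF$, the set $X=\chi^{-1}(\chi'(\A))$ is closed and convex, and there is a $w\in W$ with $\chi=\chi'\circ w$ on $X$.
\item[(A3)] Every pair of points is contained in an apartment.
\item[(A4)] For every pair of sectors, some apartment contains a subsector of each.
\item[(A5$'$)] For every apartment $A$ and every $\alpha\in A$, there is a retraction $\rho:\Lambda\to A$ which does not increase $\dd$ and has $\rho^{-1}(\alpha)=\{\alpha\}$.
\end{itemize}
Here $\dd$ is Euclidean distance measured in a common apartment, which is well defined by (A2) and (A3). The triangle inequality follows from (A5$'$), by retracting onto an apartment through two of the three points.

The elements of the \emph{polygon at infinity} are the classes of sector-panels at finite Hausdorff distance from one another. Two classes are incident if they contain the two sides of some sector. Each class has one member with a given source $\alpha$. The \emph{valuation induced by $\alpha$}, as defined in \cite{SV1}, assigns to two collinear points or concurrent lines at infinity the length of the intersection of these members.

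\subsection{Generalized polygons}

We regard a point-line geometry $\Gamma$ as a bipartite graph, with incidence relation $\inc$ and graph distance $\delta$. Vertices are called \emph{elements} and edges \emph{flags}. It is a \emph{generalized $n$-gon} if all distances are at most $n$, there is no cycle of length less than $2n$, and each element has at least three neighbours. With two in place of three, it is a \emph{weak} generalized $n$-gon.

Two elements are \emph{adjacent} if they have a common neighbour, and \emph{opposite} if their distance is $n$. Two flags are opposite if each element of one is opposite an element of the other. A path $(x_0,\dots,x_m)$ \emph{stammers} if $x_{j-1}=x_{j+1}$ for some $j$. An \emph{ordinary $n$-gon} is a cycle $\Omega=(x_j)_{j\in\mathbb{Z}/2n\mathbb{Z}}$. We freely use the following elementary facts (see \cite[Chapter 1]{book}).
\begin{itemize}
\item The ends of a path of length $n$ are opposite exactly when it does not stammer. A non-stammering path of length $n+1$ lies in an ordinary $n$-gon.
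\item If $x$ and $y$ are opposite, each neighbour of $x$ lies on exactly one path of length $n$ from $x$ to $y$. Any two of these paths form an ordinary $n$-gon.
\item Any two flags lie in an ordinary $n$-gon, which is unique if they are opposite.
\item Every element is opposite some element of any given ordinary $n$-gon.
\end{itemize}

\subsection{Generalized polygons with valuation}

A \emph{valuation} on a generalized $n$-gon $\Gamma$ is a function $u$ from pairs of adjacent elements to $[0,\infty]$ with the following properties, for some positive reals $\omega_j$ ($0<j<2n$, $j\neq n$), called a \emph{weight sequence}.
\begin{itemize}
\item[(U1)] Every element has neighbours $a,b$ with $u(a,b)=0$.
\item[(U2)] $u(a,b)=\infty$ exactly when $a=b$.
\item[(U3)] If $a,b,c\inc x$ and $u(a,b)<u(b,c)$, then $u(a,c)=u(a,b)$.
\item[(U4)] Every closed path $(x_0,\dots,x_{2n}=x_0)$ satisfies
$$\sum_{j=1}^{n-1}\omega_j\,u(x_{j-1},x_{j+1})=\sum_{j=n+1}^{2n-1}\omega_j\,u(x_{j-1},x_{j+1}).$$
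\end{itemize}
Along a path or an ordinary $n$-gon we write $u_j=u(x_{j-1},x_{j+1})$. If all $u_j$ vanish, the path has \emph{valuation zero}, and the $n$-gon is \emph{non-folded}.

Taking $c=a$ in (U3) shows that $u$ is symmetric. For a symmetric function, (U3) is equivalent to
\begin{equation}\label{ultra}
u(a,b)\geq\min\{u(a,c),u(b,c)\}\qquad(a,b,c\inc x).
\end{equation}
By (U1) and (\ref{ultra}), for every $c\inc x$ there is a $c^*\inc x$ with $u(c,c^*)=0$. So any path can be prolonged at either end in such a way that the new $u_j$ vanish.

\begin{lemma}\label{four}
If $a,b,c,d\inc x$, then
$$u(a,b)+u(c,d)\geq\min\{u(a,c)+u(b,d),\ u(a,d)+u(b,c)\}.$$
\end{lemma}
\proof
By symmetry we may assume that $u(a,c)$ is the largest of the four values on the right. Then (\ref{ultra}) gives $u(a,b)\geq u(b,c)$ and $u(c,d)\geq u(a,d)$.
\qed

Following \cite{SV2}, two elements are \emph{residually opposite} if a path of length $n$ and valuation zero joins them. Write $[x]=[y]$ if the same elements are residually opposite $x$ and $y$. The classes $[x]$ form the \emph{residue} of $u$, two classes being incident if they have incident representatives.

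\subsection{Main Results}

Let $\Gamma$ be a generalized $n$-gon, $n\geq3$, with a valuation $u$.

\begin{Theorem}
The numbers $|\sin(j\pi/n)|$ form a weight sequence for $u$. If $u$ takes a value other than $0$ and $\infty$, every weight sequence for $u$ is a multiple of this one.
\end{Theorem}

\begin{Theorem}
There are a two-dimensional $\R$-building $(\Lambda,\cF)$, a point $o\in\Lambda$, and an isomorphism from $\Gamma$ to the polygon at infinity of $\Lambda$ which carries $u$ to the valuation induced by $o$.
\end{Theorem}

\begin{Theorem}
The residue of $u$ is a weak generalized $n$-gon.
\end{Theorem}

Main Result 2 is our principal aim. For $n=3,4$, and for $n=6$ with $u$ discrete, it is the third main result of \cite{SV2}. Main Result 1, and Main Result 3 for $n\leq6$, are the other two main results of that paper.

\section{Proof of the first main result}

\begin{lemma}\label{close}
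Every ordinary $n$-gon satisfies $\sum_j u_je_j=0$. Moreover, {\rm (U4)} holds with the weights $|\sigma_j|$.
\end{lemma}
\proof
Put $\tilde\omega_k=\omega_k$ for $0<k<n$, $\tilde\omega_k=-\omega_k$ for $n<k<2n$, and $\tilde\omega_0=\tilde\omega_n=0$. By (U4), $\sum_k\tilde\omega_ku_{k+j}=0$ for every $j$. Multiplying by $e_j$ and summing over $j$ gives
$$\Big(\sum_k\tilde\omega_ke_{-k}\Big)\Big(\sum_ju_je_j\Big)=0$$
in $\mathbb{C}$. The first factor has imaginary part $-\sum_k\omega_k|\sin k\theta|<0$, so the second vanishes.

Taking imaginary parts gives (U4) with the weights $|\sigma_j|$ for ordinary $n$-gons. In any other closed path of length $2n$, either the second half retraces the first, or both halves stammer and both sums are infinite.
\qed

We may therefore define
$$\tau(x,y)=\sum_{j=1}^{n-1}\sigma_j\,u(x_{j-1},x_{j+1})$$
for opposite $x,y$, using any path $(x=x_0,\dots,x_n=y)$. For all other pairs put $\tau(x,y)=\infty$. The function $\tau$ is symmetric and non-negative. It vanishes exactly on residually opposite pairs, and every path of length $n$ joining such a pair has valuation zero. This yields the first statement below, and the second follows by prolonging the path to length $n+1$.

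\begin{cor}\label{flat}
An ordinary $n$-gon $(x_j)$ is non-folded if and only if $\tau(x_0,x_n)=\tau(x_1,x_{n+1})=0$. Every path of valuation zero and length at most $n+1$, and in particular every flag, lies in a non-folded $n$-gon.
\end{cor}

It remains to prove uniqueness of the weights, which is not needed in later sections. Suppose that $u$ takes a value $t$ with $0<t<\infty$, and put $\beta_k=\tilde\omega_k-\omega_1\sigma_k$. Then $\beta_0=\beta_1=\beta_n=0$, and $\sum_k\beta_ku_k=0$ for every ordinary $n$-gon, however it is labelled. We show that all $\beta_k$ vanish.

For $0<j<n$, prolongation gives a path $\gamma_j$ of length $n$ with $u_j=t$ and all other $u_k$ zero. Prolong $\gamma_1$ by one more step, with $u_n=0$, and complete it to an ordinary $n$-gon. There $\tau(x_1,x_{n+1})=0$, so only $u_1$ and $u_{n+1}$ can be non-zero. They are equal by Lemma~\ref{close}. Hence $\beta_{n+1}=-\beta_1=0$.

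Now fix $m\in\{0,1\}$ and opposite elements $x,y$. For a path $\gamma$ of length $n$ from $x$ to $y$, put $P_\pm(\gamma)=\sum_{j=1}^{n-1}\beta_{m\pm j}u_j(\gamma)$. Two distinct such paths $\gamma,\gamma'$ form an ordinary $n$-gon, and labelling it with $x_m=x$ gives $P_+(\gamma)+P_-(\gamma')=0$. As there are at least three paths, $P_+$ is constant, and so $P_+(\gamma)+P_-(\gamma)=0$ as well. Applied to the paths $\gamma_j$, this gives $\beta_{m+j}=-\beta_{m-j}$ for $0<j<n$, and the same is already known for $j=0,n$. Thus $\beta_{k+2}=-\beta_{-k}=\beta_k$ for all $k$, and all $\beta_k$ vanish.
\qed

\section{Proof of the second main result}

\subsection{The points}

For any real function $f$ on the elements of $\Gamma$, define
\begin{align*}
u_f(a,b)&=u(a,b)+f(a)+f(b)-\kappa f(x)\qquad(a,b\inc x),\\
\tau_f(x,y)&=\tau(x,y)+f(x)+f(y).
\end{align*}
In the first line $x$ is unique unless $a=b$, when the value is $\infty$. We have $\sigma_{j-1}+\sigma_{j+1}=\kappa\sigma_j$, $\sigma_0=\sigma_n=0$ and $\sigma_1=\sigma_{n-1}=1$. Hence the interior values of $f$ cancel in the following sum, and every path of length $n$ satisfies
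\begin{equation}\label{tele}
\sum_{j=1}^{n-1}\sigma_j\,u_f(x_{j-1},x_{j+1})=\tau_f(x_0,x_n).
\end{equation}
So $u_f$ always satisfies (U2) and (U4). It also satisfies the inequality of Lemma~\ref{four}, because the three sums there change by the same amount. Let
$$\Lambda=\{f \mid u_f\mbox{ is a valuation}\}=\{f\mid u_f\geq0\mbox{ and $u_f$ satisfies (U1) and (U3)}\},$$
and let $o\in\Lambda$ be the zero function. For $f\in\Lambda$, equation (\ref{tele}) shows that $\tau_f$ is the function $\tau$ of the valuation $u_f$. In particular $\tau_f\geq0$, and Corollary~\ref{flat} applies.

\subsection{Apartments}

An ordinary $n$-gon $\Omega=(x_j)$ is \emph{non-folded for $f$} if $u_f(x_{j-1},x_{j+1})=0$ for all $j$. This condition involves only the restriction of $f$ to $\Omega$. Let $E(\Omega)$ be the set of functions on $\Omega$ that satisfy it, and $A(\Omega)$ the set of $f\in\Lambda$ that satisfy it. We show that $E(\Omega)$ is a plane, and then identify $A(\Omega)$ with it.

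\begin{lemma}\label{plane}
The set $E(\Omega)$ is non-empty. If $\varphi$ is one of its members, it consists of the functions $x_j\mapsto\varphi(x_j)-\<\eta,e_j\>$ with $\eta\in\A$.
\end{lemma}
\proof
We must solve the system $\varphi_{j-1}-\kappa\varphi_j+\varphi_{j+1}=-u_j$, whose matrix is symmetric. Its kernel contains the vectors $(\<\eta,e_j\>)_j$. It contains no others, since a vector in the kernel is determined by two consecutive entries. The right-hand side is orthogonal to the kernel by Lemma~\ref{close}, so a solution exists.
\qed

\begin{lemma}\label{opp}
Let $f\in A(\Omega)$.
\begin{itemize}
\item[{\rm (i)}] If $z\in\Omega$, $\tau_f(x,z)=0$ and $a\inc x$, then $\tau_f(a,y)=0$ for a neighbour $y$ of $z$ in $\Omega$.
\item[{\rm (ii)}] For every flag $\{a,x\}$ there is a flag $\{y,z\}$ of $\Omega$ with $\tau_f(a,y)=\tau_f(x,z)=0$.
\item[{\rm (iii)}] For every element $x$,
\begin{equation}\label{max}
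f(x)=\max_{z\in\Omega}\,\big(-\tau(x,z)-f(z)\big).
\end{equation}
\end{itemize}
\end{lemma}
\proof
(i) The path $(x,a,\dots,b,z)$ of length $n$ has valuation zero for $u_f$. The neighbours $y,y'$ of $z$ in $\Omega$ have $u_f(y,y')=0$, so by (\ref{ultra}) we may assume $u_f(b,y)=0$. Then $(a,\dots,b,z,y)$ has length $n$ and valuation zero.

(ii) The set of all $x$ with $\tau_f(x,z)=0$ for some $z\in\Omega$ contains $\Omega$. By (i) it is closed under taking neighbours, so it is all of $\Gamma$. Now apply (i) once more.

(iii) This says that $\min_{z\in\Omega}\tau_f(x,z)=0$, which follows from (ii) and $\tau_f\geq0$.
\qed

The next inequality is the heart of the proof.

\begin{lemma}\label{key}
Let $x$ and $z$ be opposite, let $a,b\inc x$, and let $y,y'\inc z$ with $y\neq y'$. Then every real function $f$ satisfies
$$u_f(a,b)+u_f(y,y')+\kappa\,\tau_f(x,z)\geq\min\{\tau_f(a,y)+\tau_f(b,y'),\ \tau_f(a,y')+\tau_f(b,y)\}.$$
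\end{lemma}
\proof
Each side depends on $f$ only through the summand $f(a)+f(b)+f(y)+f(y')$. So it suffices to prove the inequality for one $f$. The paths $(x,c,\dots,y,z)$ and $(x,d,\dots,y',z)$ of length $n$ form an ordinary $n$-gon. By Lemma~\ref{plane} we can choose $f$, not necessarily in $\Lambda$, so that this $n$-gon is non-folded for $f$. Then $u_f(y,y')$, $\tau_f(x,z)$ and $u_f(c,d)$ vanish. By (\ref{tele}) we have $\tau_f(a,y)=u_f(a,c)$ and $\tau_f(a,y')=u_f(a,d)$, and likewise for $b$. The claim is now the inequality of Lemma~\ref{four} for $u_f$.
\qed

\begin{prop}\label{extend}
Restriction to $\Omega$ is a bijection from $A(\Omega)$ to $E(\Omega)$.
\end{prop}
\proof
It is injective by (\ref{max}). Given $\varphi\in E(\Omega)$, put $f(x)=\max_{z\in\Omega}(-\tau(x,z)-\varphi(z))$. This is finite, since $x$ is opposite some element of $\Omega$. If $x\in\Omega$, only one $z\in\Omega$ is opposite $x$, and (\ref{tele}) gives $f(x)=\varphi(x)$. Hence $\Omega$ is non-folded for $f$, and
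\begin{equation}\label{min}
\min_{z\in\Omega}\tau_f(x,z)=0\quad\mbox{for every element }x.
\end{equation}
We must show that $u_f$ is a valuation.

\emph{Non-negativity.} Let $a,b\inc x$. Choose $z\in\Omega$ with $\tau_f(x,z)=0$, and let $y,y'$ be its neighbours in $\Omega$. In Lemma~\ref{key} the left side is then $u_f(a,b)$, and the right side is non-negative by (\ref{min}).

\emph{Condition} (U1). Let $c\inc x$. Choose $z\in\Omega$ with $\tau_f(c,z)=0$, and let $(c,x,c^*,\dots,z)$ be the path of length $n$ through $x$. The terms in (\ref{tele}) are non-negative with sum zero, so $u_f(c,c^*)=0$.

\emph{Condition} (U3). Let $a,b,c\inc x$, and take $c^*$ as above. Lemma~\ref{four} for $u_f$ gives
$$u_f(a,b)\geq\min\{u_f(a,c)+u_f(b,c^*),\ u_f(a,c^*)+u_f(b,c)\}.$$
As $u_f\geq0$, this implies (\ref{ultra}) for $u_f$.
\qed

Now let $\Omega=(x_j)$ be labelled so that $x_0$ is a point, and let $f\in A(\Omega)$. By Lemma~\ref{plane} and Proposition~\ref{extend}, there is a unique bijection $\chi:\A\to A(\Omega)$ with
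\begin{equation}\label{chart}
\chi(\eta)(x_j)=f(x_j)-\<\eta,e_j\>\quad\mbox{for all }j.
\end{equation}
We call it the \emph{chart of $(x_j)$ with origin $f$}, and we let $\cF$ consist of all these charts. By (\ref{max}), every element $x$ satisfies
\begin{equation}\label{formula}
\chi(\eta)(x)=f(x)+\max_j\big(\<\eta,e_j\>-\tau_f(x,x_j)\big).
\end{equation}
In particular, \emph{the function $\eta\mapsto\chi(\eta)(x)$ is convex and $1$-Lipschitz.}

\subsection{An apartment through two points}

\begin{lemma}\label{two}
Let $f\in A(\Omega)$ and $g\in A(\Omega')$. Then $f,g\in A(\Omega'')$, where $\Omega''$ is the ordinary $n$-gon through some flag of $\Omega$ and some opposite flag of $\Omega'$.
\end{lemma}
\proof
For a flag $C$, let $h(C)$ be the sum of the values of $g-f$ on its two elements. For opposite flags $C,C'$, let $\tau_f(C,C')$ be the sum of $\tau_f$ over the two pairs of opposite elements. Then
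$$\tau_g(C,C')=\tau_f(C,C')+h(C)+h(C').$$
Choose a flag $C$ of $\Omega$ with $h(C)$ maximal. Lemma~\ref{opp}(ii) gives a flag $C'$ of $\Omega'$ with $\tau_g(C,C')=0$, and then a flag $C''$ of $\Omega$ with $\tau_f(C'',C')=0$. Now
$$0\leq\tau_f(C,C')=-h(C)-h(C')\leq-h(C'')-h(C')=-\tau_g(C'',C')\leq0.$$
So $\tau_f(C,C')=\tau_g(C,C')=0$, and Corollary~\ref{flat} finishes the proof.
\qed

\subsection{The axioms}

\textbf{(A1).} Composing a chart with a translation changes its origin. Composing it with an element of $\overline{W}$ relabels its $n$-gon by $j\mapsto 2k\pm j$.

\textbf{(A2).} Let $\chi$ and $\chi'$ be charts of $(x_j)$ and $(x'_j)$. For opposite $x,y$, the function $T_{x,y}(\eta)=\tau_{\chi(\eta)}(x,y)$ is non-negative, and it is convex and continuous by (\ref{formula}). By Corollary~\ref{flat}, $X$ is the common zero set of $T_{x'_0,x'_n}$ and $T_{x'_1,x'_{n+1}}$. So $X$ is closed and convex. We may assume that it is non-empty.

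For $i=0,1$, the convex functions $\chi(\eta)(x'_i)$ and $\chi(\eta)(x'_{i+n})$ of $\eta$ have constant sum on $X$, so they are affine on $X$. Choose a point in the interior of $X$ relative to its affine hull. By Lemma~\ref{opp}(ii), there are $k$ and $l=k\pm1$ such that $T_{x'_0,x_k}$ and $T_{x'_1,x_l}$ vanish at this point. Both are affine and non-negative on $X$, so they vanish on all of $X$. By (\ref{chart}), this means that whenever $\chi(\eta)=\chi'(\eta')$,
$$\<\eta',e_0\>=\<\eta,e_{k+n}\>+c_0,\qquad\<\eta',e_1\>=\<\eta,e_{l+n}\>+c_1,$$
with constants $c_0,c_1$. The elements $x_{k+n}$ and $x'_0$ are both opposite $x_k$, so both are points and $k+n$ is even. Hence some $\overline{w}\in\overline{W}$ maps $e_{k+n},e_{l+n}$ to $e_0,e_1$. The two equations say that $\eta'-\overline{w}\eta$ is constant on $X$, as required.

\textbf{(A3).} Every point lies in an apartment by Corollary~\ref{flat}, so Lemma~\ref{two} applies.

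\textbf{(A4).} Every sector has the form $S=\chi(\R_{\geq0}e_0+\R_{\geq0}e_1)$ for a chart $\chi$ of some $(x_j)$. Let $\Omega'=(x'_j)$ be any ordinary $n$-gon with $x'_0=x_0$ and $x'_1=x_1$. We claim that
\begin{equation}\label{sub}
A(\Omega')\mbox{ contains a subsector of }S.
\end{equation}
Since any two flags lie in an ordinary $n$-gon, this implies (A4).

Let $\eta=\lambda e_0+\mu e_1$ with $\lambda,\mu\geq0$, and take $x=x'_n$ in (\ref{formula}). The term with $j=0$ is finite, and all finite terms have $j$ even. For even $j\neq0$ we have $\<\eta,e_0-e_j\>\geq\lambda(1-\cos2\theta)$. So for all large $\lambda$, independently of $\mu$, the maximum is attained at $j=0$. This means $\tau_{\chi(\eta)}(x'_0,x'_n)=0$. Dually, $\tau_{\chi(\eta)}(x'_1,x'_{n+1})=0$ for all large $\mu$. Corollary~\ref{flat} now gives (\ref{sub}).

\textbf{(A5$'$).} Identify $A$ with $\A$ by a chart with origin $\alpha$, and put $\xi=e_0+e_1$. Call an apartment $B$ \emph{central} if it contains the segment $[0,\varepsilon\xi]$ of $A$ for some $\varepsilon>0$. By (A1) and (A2), such a $B$ has a chart whose inverse $\rho_B:B\to A$ is the identity on $A\cap B$. If $B'$ is also central, (A2) gives $\rho_{B'}=w\circ\rho_B$ on $B\cap B'$ for some $w\in W$. This $w$ fixes a segment $[0,\varepsilon\xi]$, so it is the identity. Thus the maps $\rho_B$ combine to a map $\rho$ on the union of the central apartments. It is the identity on $A$, and
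\begin{equation}\label{radial}
\dd(\alpha,\rho(g))=\dd(\alpha,g).
\end{equation}

Let $A'$ be any apartment. By Lemma~\ref{two}, there is a \emph{finite} set of apartments such that any point of $A$ and any point of $A'$ lie together in one of them. Given $g\in A'$, one of these apartments contains $g$ and infinitely many of the points $\xi/k$, $k=1,2,\dots$. It is central, because its intersection with $A$ is closed and convex. So $A'$ is covered by finitely many closed convex sets, on each of which $\rho$ is defined and isometric. Subdividing segments, we see that $\rho$ does not increase distances on $A'$. By (A3) and (\ref{radial}), $\rho$ is the required retraction.

Hence $(\Lambda,\cF)$ is an $\R$-building.

\subsection{The polygon at infinity}

By (\ref{formula}) and (A3), $|f(x)-g(x)|\leq\dd(f,g)$ for all $f,g\in\Lambda$ and all elements $x$. Put
$$R(f,x)=\{g\in\Lambda\mid f(x)-g(x)=\dd(f,g)\}.$$

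\begin{lemma}\label{ray}
If $\chi$ is the chart of $(x_j)$ with origin $f$, then $R(f,x_k)=\chi(\R_{\geq0}e_k)$.
\end{lemma}
\proof
By (\ref{chart}), the point $g=\chi(te_k)$ lies in $R(f,x_k)$ for $t\geq0$. Let $g'\in R(f,x_k)$ also have distance $t$ from $f$, and let $m$ be the midpoint of $g$ and $g'$ in a common apartment $B$. Convexity gives $m(x_k)\leq f(x_k)-t$, so $\dd(f,m)\geq t$. Apply the retraction onto $B$ with $\alpha=m$. The image of $f$ has distance at most $t$ from $g$ and $g'$, and by (\ref{radial}) distance at least $t$ from their midpoint. In a Euclidean plane this forces $g=g'$.
\qed

By this lemma and Corollary~\ref{flat}, the sector-panels are exactly the sets $R(f,x)$, and the pairs of sides of sectors are exactly the pairs $R(f,x),R(f,y)$ with $x\inc y$.

Let $f,g\in\Lambda$. Choose a flag containing $x$, and ordinary $n$-gons $\Omega,\Omega'$ through it with $f\in A(\Omega)$ and $g\in A(\Omega')$. By (\ref{sub}) the two apartments have a common point $h$. Then $R(h,x)$ is a translate of $R(f,x)$ in $A(\Omega)$ and of $R(g,x)$ in $A(\Omega')$. So the class of $R(f,x)$ at infinity depends only on $x$. Distinct elements give distinct classes, because they lie in a common ordinary $n$-gon and give diverging rays in its apartment. This identifies $\Gamma$ with the polygon at infinity.

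It remains to compute the valuation induced by $o$. Let $\Omega$ be a non-folded $n$-gon for $u$ through $x$, and let $g_t$ be the point of $R(o,x)$ at distance $t$ from $o$. By (\ref{formula}), every element $y$ satisfies
\begin{equation}\label{gt}
g_t(y)=\max_{z\in\Omega}\big(t\cos(\delta(x,z)\theta)-\tau(y,z)\big).
\end{equation}
We know that $g_t(y)\geq-t$, with equality exactly when $g_t\in R(o,y)$. Therefore
\begin{equation}\label{overlap}
g_t\in R(o,y)\iff\tau(y,z)\geq t\big(1+\cos(\delta(x,z)\theta)\big)\ \mbox{ for all }z\in\Omega.
\end{equation}
Now let $y\neq x$ be adjacent to $x$, and choose $\Omega$ to contain their common neighbour $a$. Only the two elements of $\Omega$ at distance $n-1$ from $a$ can be opposite $y$. One of them is opposite $x$ and imposes no condition in (\ref{overlap}). The other, $z$, has $\delta(x,z)=n-2$, and the path $(y,a,x,\dots,z)$ shows that $\tau(y,z)=u(x,y)$. Hence
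\begin{equation}\label{length}
R(o,x)\cap R(o,y)\ \mbox{ has length }\ \frac{u(x,y)}{1-\cos2\theta}.
\end{equation}
A positive multiple of a valuation is a valuation. Applying the construction to $(1-\cos2\theta)u$ in place of $u$, we obtain a building in which $o$ induces exactly $u$. This proves Main Result 2.
\qed

\section{Proof of the third main result}

We keep the building constructed from $u$. Its sector-panels give a finite test for the equality $[x]=[y]$.

\begin{lemma}\label{test}
Let $x$ and $\bar x$ be opposite elements of a non-folded $n$-gon $\Omega$. For any element $y$, the following are equivalent.
\begin{itemize}
\item[{\rm (a)}] $[x]=[y]$.
\item[{\rm (b)}] No element of $\Omega$ other than $\bar x$ is residually opposite $y$.
\item[{\rm (c)}] $R(o,x)$ and $R(o,y)$ share a point other than $o$.
\end{itemize}
In particular, adjacent elements $x,y$ have $[x]=[y]$ if and only if $u(x,y)>0$.
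\end{lemma}
\proof
Clearly (a) implies (b). By (\ref{overlap}) with $t$ small, (b) implies (c). Suppose that $g$ lies on both sector-panels, at distance $t>0$ from $o$. By (\ref{gt}), an element $v$ has $g(v)=t$ if and only if $\tau(x,v)=0$. The same holds for $y$, using a non-folded $n$-gon through $y$. So (c) implies (a). The last statement follows from (\ref{length}).
\qed

As in \cite{SV2}, we conclude by lifting paths from the residue to $\Gamma$.

\begin{lemma}\label{lift}
If $[x]=[x']$ and $y'\inc x'$, there is a $y\inc x$ with $[y]=[y']$.
\end{lemma}
\proof
Let $z$ be residually opposite $x$ and $x'$. Take the path $(x',y',\dots,a,z)$ of length $n$, and then the path $(x,y,\dots,a,z)$ of length $n$. The latter has valuation zero, so it lies in a non-folded $n$-gon $\Omega$. The second neighbour $b$ of $z$ in $\Omega$ is opposite $y$.

Let $v\in\Omega$ be residually opposite $y'$. By Lemma~\ref{opp}(i), a neighbour of $v$ in $\Omega$ is residually opposite $x'$, hence also $x$. That neighbour must be $z$, so $v\in\{a,b\}$. Since $\delta(y',a)=n-2$, we get $v=b$. Lemma~\ref{test} now gives $[y]=[y']$.
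\qed

Elements of one class have the same type, so the residue is a bipartite graph. Its distances are at most $n$, since it is a quotient of $\Gamma$. Each class has at least two neighbours, by (U1) and Lemma~\ref{test}.

Suppose that the residue has a cycle of length $2m<2n$. Going around it as often as needed, use Lemma~\ref{lift} to lift it to a path $(x_0,x_1,\dots)$ of length $\max\{n,2m\}$. This path has valuation zero, because $[x_{j-1}]\neq[x_{j+1}]$ for each $j$. Thus $x_n$ is residually opposite $x_0$, and hence also $x_{2m}$. But $\delta(x_n,x_{2m})\leq|n-2m|<n$. This contradiction proves Main Result 3.
\qed

\begin{thebibliography}{99}

\bibitem{BK} A. Berenstein and M. Kapovich, Affine buildings for dihedral groups, \emph{Geom. Dedicata} \textbf{156} (2012), 171--207.

\bibitem{Bey} J. Beyrer, Cross ratios on boundaries of symmetric spaces and Euclidean buildings, arXiv:1701.09096.

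\bibitem{BS} J. Beyrer and V. Schroeder, Trees and ultrametric M\"obius structures, arXiv:1508.03257.

\bibitem{Bis} K. Biswas, On Moebius and conformal maps between boundaries of CAT($-1$) spaces, arXiv:1203.6212.

\bibitem{BT} F. Bruhat and J. Tits, Groupes r\'eductifs sur un corps local, I. Donn\'ees radicielles valu\'ees, \emph{Publ. Math. IH\'ES} \textbf{41} (1972), 5--251.

\bibitem{DT} A. Dress and W. Terhalle, The tree of life and other affine buildings, \emph{Doc. Math.}, Extra Volume ICM 1998, III, 565--574.

\bibitem{FZ} S. Fomin and A. Zelevinsky, Double Bruhat cells and total positivity, \emph{J. Amer. Math. Soc.} \textbf{12} (1999), 335--380.

\bibitem{GI} O. Goldman and N. Iwahori, The space of $\mathfrak{p}$-adic norms, \emph{Acta Math.} \textbf{109} (1963), 137--177.

\bibitem{Hir} H. Hirai, Uniform semimodular lattices and valuated matroids, arXiv:1802.08809.

\bibitem{parreau} A. Parreau, Immeubles affines: construction par les normes et \'etude des isom\'etries, \emph{Contemp. Math.} \textbf{262} (2000), 263--302.

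\bibitem{SV1} K. Struyve and H. Van Maldeghem, Generalized polygons with non-discrete valuation defined by two-dimensional affine $\R$-buildings, arXiv:0909.4962.

\bibitem{SV2} K. Struyve and H. Van Maldeghem, Two-dimensional affine $\R$-buildings defined by generalized polygons with non-discrete valuation, arXiv:0909.4967.

\bibitem{tits} J. Tits, Immeubles de type affine, in \emph{Buildings and the Geometry of Diagrams (Como, 1984)}, Lecture Notes in Math. \textbf{1181}, Springer, 1986, 159--190.

\bibitem{VM} H. Van Maldeghem, Generalized polygons with valuation, \emph{Arch. Math.} \textbf{53} (1989), 513--520.

\bibitem{book} H. Van Maldeghem, \emph{Generalized Polygons}, Monographs in Mathematics \textbf{93}, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
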